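\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\str}{str}
\def\planter/{\texttt{planter}}
\def\tower/{\texttt{tower}}
\def\funnel/{\texttt{funnel}}
\def\gate/{\texttt{gate}}
\def\arena/{\texttt{arena}}
\def\alley/{\texttt{alley}}
\def\gauge/{\texttt{gauge}}

\title{Rescaling a Directed System in the abstract Tile Assembly Model\\ Can Require Undirectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

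\begin{document}
\maketitle

\begin{abstract}
A system in the abstract Tile Assembly Model (aTAM) is \emph{directed} if it has only one terminal assembly. Hendricks, Patitz and Rogers (FOCS 2016) proved that the directed systems are not intrinsically universal: given any tile set $U$, they built a much larger directed system which no directed system over $U$ simulates. Their theorem does not restrict a simulator whose tile set is chosen after the system to be simulated.

In this paper, we exhibit a single directed system at temperature $2$ which no directed system simulates at any scale factor greater than $1$, whatever its tile set, seed and temperature. More generally, for every $\tau\ge2$ and all sufficiently large $t$, there is a directed system with $t$ tile types and temperature $\tau$ whose directed simulators all have scale factor $1$, at least $t$ tile types, and temperature at least $\tau$. All three bounds are exact, since the system simulates itself. In particular, directed systems form a strict infinite hierarchy by temperature, although temperature $2$ suffices for an undirected simulator. We also show that any directed system which cannot be rescaled must have temperature at least $2$ and an infinite terminal assembly.
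\end{abstract}

\section{Introduction}

In self-assembly, a structure is built by its own parts, which meet in no prescribed order and bind according to local rules. A designer usually wants the outcome to be independent of that order. In Winfree's abstract Tile Assembly Model (aTAM) \cite{Winf98}, where the parts are square tiles with glues on their sides, systems with this property are called \emph{directed}.

Many results about the aTAM give up resolution in order to save some other resource. For instance, a scaled copy of a shape can need far fewer tile types than the shape itself \cite{SolWin07}. Doty, Lutz, Patitz, Schweller, Summers and Woods \cite{IUSA} showed that the model is \emph{intrinsically universal} (IU): one tile set, at temperature $2$, simulates every system, with $m\times m$ blocks standing for single tiles. That simulator lets paths of tiles race for certain locations, so it is undirected even when the simulated system is directed. Hendricks, Patitz and Rogers \cite{HPR} proved that no universal tile set can always remain directed. Later work examined other models. The directed systems are IU in three dimensions, at temperature $2$, and are not IU in the Planar aTAM \cite{DDD}; simulations across these models are classified in \cite{Cross}. Recently the directed systems of the synchronous model were shown to be IU at temperature $1$ \cite{Sync}.

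For the aTAM itself, the theorem of \cite{HPR} is the strongest result of this kind that we know of. Its counterexample depends on the simulating tile set $U$ and has at least exponentially many tile types in $|U|$. The proof needs this disparity, because it limits what $|U|$ tile types can convey through a gap one tile wide. It therefore leaves room for a directed simulator to use far fewer tile types than the simulated system, or to use temperature $2$ with a tile set made for the occasion.

In this paper, we rule out all such savings. Theorem~\ref{thm:main} gives directed systems which a directed simulator cannot magnify at all, and for which it cannot save one tile type or one unit of temperature. This yields a strict hierarchy at every temperature. For unrestricted aTAM simulators the only separation is between temperatures $1$ and $2$ \cite{IUSA,Coop}. An infinite temperature hierarchy was known for the two-handed model \cite{2HAM}.

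Several of our tools have their origin in earlier work. From \cite{HPR} we take the plan of an infinite \planter/ (see also \cite{CCSA}) which launches modules kept ignorant of each other by limits on space and bandwidth. We also take from it cooperation across a narrow alley, the use of dead-end ``bumpers'' against backward signals, and the replay of growth beyond a path of tiles. Our splicing argument is that of the window movie lemma \cite{Coop}, applied to sets of movies as in \cite{Tough}. Our inequalities between glue strengths follow Chen, Doty and Seki \cite{CDS}, who bound the temperature when only the strengths in a given tile set may be changed. The two main new ingredients are a Ramsey argument, which makes each of many modules send a fixed signal regardless of the others, and a planar argument, which confines a simulated act of cooperation to one cell and forces neighboring such cells to touch.

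Section~\ref{sec:prelims} gives definitions and Section~\ref{sec:main} states the results. Sections~\ref{sec:overT} and~\ref{sec:overP} outline the construction and the proof, and Sections~\ref{sec:T} and~\ref{sec:P} give the details. Section~\ref{sec:positive} treats systems which can be rescaled, and Section~\ref{sec:tech} proves two technical lemmas.

\section{Preliminaries}\label{sec:prelims}

\subsection{The abstract Tile Assembly Model}

A \emph{tile type} has on each of its four sides a \emph{glue}, which is a label with a nonnegative integer \emph{strength}. A \emph{configuration} is a partial map from the \emph{cells} of $\Z^2$ to tile types, and $\alpha\sqsubseteq\beta$ means that $\beta$ extends $\alpha$. Cells are \emph{adjacent} if they share a side, and a \emph{path} is a sequence of cells in which consecutive ones are adjacent. Adjacent tiles with equal glues of positive strength on their common side are \emph{bound} with that strength.

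A \emph{tile assembly system} (TAS) $\calT=(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a \emph{temperature} $\tau\in\Z^+$, and a finite nonempty \emph{seed} $\sigma$ which cannot be split without breaking bonds of total strength at least $\tau$. A tile can \emph{attach} at an empty cell if it would be bound there with total strength at least $\tau$. We write $\alpha\to\beta$ if $\beta$ results from $\alpha$ by a finite or infinite sequence of attachments. The \emph{producible} assemblies are those $\alpha$ with $\sigma\to\alpha$; their domains are connected. A producible assembly is \emph{terminal} if no tile can attach to it, and $\calT$ is \emph{directed} if it has exactly one terminal assembly.

Two configurations \emph{conflict} at a cell if they have different tiles there, and \emph{agree} if they conflict nowhere. If two configurations grown from the same start agree, then their union can be grown from either one: replay the attachments of the other, skipping occupied cells. It follows that a TAS is directed exactly when any two of its producible assemblies agree. In a directed TAS, every finite set $X$ of cells containing the seed thus supports a largest producible assembly with domain inside $X$. We denote it by $\cl(X)$.

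We use one standard fact about the plane. Two paths in a rectangle share a cell if their ends alternate around its boundary, or if one joins the left side to the right side and the other joins the bottom to the top. We write $[K]=\{0,\dots,K-1\}$.

\subsection{Simulation}

We use the definition of simulation in \cite{HPR}, which comes from \cite{Coop}. Let $\calT=(T,\sigma,\tau)$ and $\calS=(U,\sigma',\tau')$, and let $m\in\Z^+$. The \emph{block} of a cell $p$ is $mp+[m]^2$. A \emph{representation function} is a partial map $R$ from configurations over $U$ on $[m]^2$ to $T$ which is \emph{valid}: if $\alpha\sqsubseteq\beta$ and $R(\alpha)$ is defined, then $R(\beta)=R(\alpha)$. Applying $R$ to every block of $\alpha'$ gives its \emph{image} $R^*(\alpha')$. The system $\calS$ \emph{simulates} $\calT$ \emph{at scale} $m$ if the following hold for some such $R$.
\begin{enumerate}
\item[(S1)] The images of the producible assemblies of $\calS$ are exactly the producible assemblies of $\calT$.
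\item[(S2)] If a producible $\alpha'$ has a tile in the block of $p$, then $p$ is in or adjacent to $\dom R^*(\alpha')$.\footnote{The definition in \cite{HPR} exempts assemblies confined to the block of the origin. By (S1), this makes no difference here.}
\item[(S3)] The images of the terminal assemblies of $\calS$ are exactly the terminal assemblies of $\calT$.
\item[(S4)] If $\alpha'$ is producible and $\alpha'\to\beta'$, then $R^*(\alpha')\to R^*(\beta')$.
\item[(S5)] Each producible $\alpha$ of $\calT$ has a set $\Pi$ of producible preimages with the following property. Whenever $\alpha\to\beta$, every member of $\Pi$ can grow into a preimage of $\beta$, and every producible preimage of $\alpha$ which can grow into a preimage of $\beta$ can be grown from a member of $\Pi$.
\end{enumerate}

\subsection{Intrinsic universality}

A class of systems is \emph{intrinsically universal} if there are a tile set $U$ and a temperature $\tau'$ such that every member $\calT$ is simulated by a member of the form $(U,\sigma',\tau')$, with $\sigma'$ and $R$ computable from $\calT$.

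\section{Some Directed aTAM Systems Cannot be Rescaled}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\tau\ge2$ there is a $t_0$ such that, for every $t\ge t_0$, some directed TAS $\calT=(T,\sigma,\tau)$ with $|T|=t$ and a single seed tile has the following property. If a directed TAS $\calS=(U,\sigma',\tau')$ simulates $\calT$ at scale $m$, then
\[
m=1,\qquad |U|\ge t,\qquad \tau'\ge\tau .
\]
The same holds if $\calS$ is only required to satisfy \textup{(S1)} and \textup{(S2)}.
\end{theorem}

The choice $\calS=\calT$ attains all three bounds. Taking $t$ larger than a proposed universal tile set recovers the main theorem of \cite{HPR}. The bound on $\tau'$ gives the hierarchy.

\begin{corollary}
For every $\tau\ge2$, some directed system at temperature $\tau$ is not simulated by any directed system at a lower temperature, at any scale and with any tile set.
\end{corollary}

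The next theorem shows that the range $\tau\ge2$ is the whole range, and that no finite example exists.

\begin{theorem}\label{thm:positive}
Let $\calT$ be a directed TAS. Then a directed TAS of the same temperature simulates $\calT$ at scale $m$ if either \textup{(i)} $\calT$ has temperature $1$, or \textup{(ii)} the terminal assembly of $\calT$ is finite and $m\ge3$.
\end{theorem}

\section{Overview of the Directed System $\calT$}\label{sec:overT}

The system $\calT$ runs one small experiment infinitely many times. The experiment takes place in an \arena/, into which $k$ wires may grow. Some sets of wires would cause two tile types to compete for a cell. The remaining sets are called \emph{legal}, and the rest of $\calT$ exists to supply legal sets while hiding which one has been supplied.

\subsection{Overview of the modules}

The \planter/ is a thin counter which grows east forever. In \emph{iteration} $n$ it lists all tuples $x$ consisting of a fixed number of $n$-bit integers, and for each tuple it lays out a \emph{subiteration} with $k$ \tower/s. Each \tower/ receives some of the coordinates of $x$. They are given in unary, as distances between narrow pegs, so a \tower/ meets the \planter/ in only a bounded number of cells.

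A \tower/ has much more working space than the \planter/, and uses it to decide whether to \emph{fire}. If it fires, a \funnel/ carries that fact to a \gate/ at the foot of the \arena/, and the \gate/ starts a wire. The wires end either beside the \alley/, a column of five cells which will fix the scale of a simulator, or beside the \gauge/, a single cell which will bound its temperature.

\subsection{Directedness of $\calT$}

To each forbidden set of wires we assign a cycle of inequalities $z_1<z_2<\dots<z_\ell<z_1$, one inequality for each of its members. A \tower/ fires only if all of its own inequalities hold. The whole cycle can never hold, so the firing set is legal. Any proper part of the cycle can hold, so no legal set is excluded.

\section{Overview of the Impossibility of Rescaling}\label{sec:overP}

Suppose that a directed system $\calS$ simulates $\calT$. The simulated \planter/ can pass only a bounded amount of extra information through the pegs, and this information is computable in little space. The \tower/s diagonalize against it. Ramsey's theorem then gives one fixed configuration $q_i$ for each simulated \gate/, such that every legal set of wires is somewhere started from these same configurations. The shape of the \gate/s ensures that the simulated \arena/ needs no further help from below. This leaves a problem about growth in one finite rectangle.

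Each of the three middle cells of the \alley/ can be filled by cooperation of its west and east neighbors, or with a different tile by cooperation of its south and north neighbors. We show that $\calS$ must perform both cooperations at one and the same cell, whose four neighbors are reserved for the four incoming signals. Since the signals can take several values, the neighbors left empty by the west--east cooperation must remain empty. The result of that cooperation is then visible only to the cells touching it, and yet it is needed in the blocks above and below. So three successive blocks contain a path of three cells, one in each block, and $m=1$. The other two bounds are then proved at scale $1$.

\section{Details of the Directed System $\calT$}\label{sec:T}

Fix $\tau\ge2$, and put $k=2\tau+29$ and $d=5k$. A glue is \emph{strong} if its strength is $\tau$ and \emph{weak} if it is $\lceil\tau/2\rceil$. Sides not mentioned have strength $0$, and different modules share glue labels only where stated. A shape is \emph{hard-coded} if each of its cells has its own tile type and each adjacent pair has its own strong glue.

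We use the standard zig-zag technique \cite{RotWin00,CFS}. Consider a finite automaton which sweeps back and forth over a tape, rewriting it, and which may end a sweep early or extend it by a bounded number of cells. Finitely many tile types build its history, one row or column per sweep, in a unique order. The first tile of a sweep and the tiles which extend the tape attach by one strong glue. Every other tile attaches by two weak glues, carrying the state and the scanned symbol.

\subsection{\arena/}

The \arena/ has $k$ \emph{inputs}, which we identify with $1,\dots,k$ in the order
\[
W_5^1,W_5^2,W_5^3,\dots,W_1^1,W_1^2,W_1^3,\quad
E_1^1,E_1^2,E_1^3,\dots,E_5^1,E_5^2,E_5^3,\quad
L_1,\dots,L_{\tau-1},\ D,\ L'_1,\dots,L'_{\tau-1}.
\]
In coordinates local to the \arena/, the \emph{port} of input $i$ is the cell $(2di,0)$. For $1\le c\le5$, cell $c$ of the \alley/ is $(31d,3+c)$. The \gauge/ is the cell in row $4$ above the port of $D$.

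The \emph{target} of $W_c^a$ and $E_c^a$ is cell $c$ of the \alley/, and the target of every other input is the \gauge/. Each input has a hard-coded \emph{wire}, which begins just above its port, runs north to the row of its target, and then runs horizontally to the cell beside the target. The wire of $D$ runs straight north and ends just below the \gauge/. Two wires overlap only if they end at the same cell. The last tile of each wire presents its own glue to the target. This glue is weak for $W_c^a$ and $E_c^a$, has strength $i$ for $L_i$ and $L'_i$, and has strength $1$ for $D$.

The targets can receive the following tile types, where $a,b\in\{1,2,3\}$.
\begin{itemize}
\item For $1\le c\le5$, the type $h_c^a$ matches $W_c^a$ on the west and $E_c^a$ on the east. It has two new weak glues on its north and south sides.
\item For $2\le c\le4$, the type $v_c^b$ matches $h_{c-1}^b$ on the south and $h_{c+1}^b$ on the north.
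\item For $1\le i\le\tau-1$, one type matches $L_i$ on the west and $L'_{\tau-i}$ on the east.
\item For $1\le i\le\tau-2$, one type matches $L_i$ on the west, $L'_{\tau-1-i}$ on the east and $D$ on the south.
\end{itemize}
The glues of each \gauge/ tile have total strength exactly $\tau$. We write $H_c^a=\{W_c^a,E_c^a\}$.

\begin{definition}
The family $\calF$ of \emph{forbidden} sets consists of all pairs of inputs whose wires end at the same cell, and all sets $H_{c-1}^b\cup H_c^a\cup H_{c+1}^b$ with $2\le c\le4$ and $a,b\in\{1,2,3\}$. A set of inputs is \emph{legal} if it contains no forbidden set.
\end{definition}

\subsection{Turing machines used}

Give each $F\in\calF$ a cyclic order. Let $J=\{(F,i):i\in F\in\calF\}$ and $r=|J|$. We write $(F,i^+)$ for the pair in which $i$ is replaced by its successor in $F$. Input $i$ will see the coordinates in
\[
J_i=\{(F,i),\,(F,i^+)\ :\ i\in F\in\calF\}.
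\]
For an iteration number $n$, put $K=2^n$ and $w=4K$. An \emph{$s$-box} is a product $\prod_{j\in J}Y_j$ of $s$-element subsets of $[K]$.

Fix an effective enumeration of Turing machines. The procedure $\textsc{Search}(n)$ writes $n=2^e3^sn'$ with $n'$ coprime to $6$. It goes through the $s$-boxes in lexicographic order, runs machine number $e$ on $(1^n,x)$ for each point $x$ of the current box, and returns the first box on which the output is constant. It may fail to find one or run forever.

The one-tape machine $M_i$ is given $n$ and the values $x_j\in[K]$ for $j\in J_i$. It runs $\textsc{Search}(n)$, and accepts exactly when
\begin{enumerate}
\item a box $\prod_j Y_j$ is returned, and $x_j\in Y_j$ for all $j\in J_i$; and
\item writing $z_j\in[s]$ for the rank of $x_j$ in $Y_j$, we have $z_{(F,i)}<z_{(F,i^+)}$ for every $F\in\calF$ containing $i$.
\end{enumerate}

\subsection{\planter/}

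The seed is at the origin. It starts a hard-coded column which initializes the \planter/ with the least $n$ for which $w>d$. The \planter/ is a zig-zag of columns of $n+2$ cells whose tops lie in row $0$. Parallel tracks of a column hold a tuple $x\in[K]^J$ and a counter $u\in[w]$ in binary, and the state holds a \emph{slot} number $i\in[k+2]$.

A \emph{round} consists of an upward column followed by a downward column. Each round advances $u$. When $u$ overflows $i$ is advanced, when $i$ overflows $x$ is advanced, and when $x$ overflows the columns are lengthened by one and iteration $n+1$ begins. A downward sweep detects the coming overflows, and the next upward sweep makes the updates and the comparisons needed below. Subiteration $x$ thus occupies $2(k+2)w$ columns. If we number them from $0$, round $u$ of slot $i$ occupies columns $2iw+2u$ and $2iw+2u+1$.

In a slot $i$ with $1\le i\le k$, the two columns of a round are extended up to row $6$ whenever
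\[
u=0,\qquad u=K+x_j\ \text{ for some } j\in J_i,\qquad\text{or}\qquad u=2K .
\]
We call such an extension a \emph{peg}. It is part of the zig-zag path, so it is complete before the \planter/ moves on. Each peg except the first of its slot sends a \emph{ray} west along row $6$. A ray repeats one tile type, with the same strong glue on its east and west sides, until the previous peg stops it. The tops of the pegs and the rays together fill columns $2iw,\dots,2iw+w+1$ of row $6$. Their north glues mark the two ends of this interval and, at each middle peg, the set of $j\in J_i$ with $u=K+x_j$. These glues are weak, except that the easternmost is strong and also records $i$.

\subsection{\tower/}

The strong glue starts the \tower/ of slot $i$, a zig-zag of width $w+2$ whose first row runs west and reads the marks. The \tower/ consists of exactly $2^{w+2}$ pairs of rows, counted by a binary clock on a second track. Each pair carries out one step of $M_i$, until $M_i$ halts. The machine begins by converting the marks into $n$ and the $x_j$, which takes $w^{O(1)}$ steps. If it tries to leave its $w+2$ cells, it rejects. Input $i$ \emph{fires} if $M_i$ has accepted when the clock runs out. Otherwise nothing more grows in this slot.

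\subsection{\funnel/}

Let $I_i(h)$ be the interval of columns $[2ih,\,2ih+h+1]$, so that the \tower/ occupies $I_i(w)$. If $i$ fires, the zig-zag continues with steps $h=w,w-1,\dots,d+1$. Step $h$ has a westward row, which covers $I_i(h)$ and goes on for $2i$ more cells, and an eastward row, which turns back $2i+1$ cells early and so covers $I_i(h-1)$. The automaton can do this since $i$ is bounded, and it stops on finding that the width is $d+2$.

The columns used by slot $i$ in step $h$ lie at least $h-4i-5\ge k$ to the left of those used by slot $i+1$ in steps $h-1$, $h$ and $h+1$. Thus the \funnel/s never touch. Their last tiles lie in a common row, in the columns $2di+d+1$. We position the \arena/ so that port $i$ is five cells above the last tile of \funnel/ $i$. Every module then lies within the columns of its own subiteration.

\subsection{\gate/}

In coordinates relative to its port, a \gate/ is the hard-coded shape
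\[
\bigl([-2,2]\times\{-4\}\bigr)\ \cup\ \bigl(\{-2,2\}\times[-3,-1]\bigr)\ \cup\ \bigl([-4,4]\times\{0\}\bigr).
\]
This is a square ring whose top side is prolonged by two cells in each direction. We call the two three-cell vertical sides its \emph{legs}, and the cells $(\pm3,0)$ and $(\pm4,0)$ its \emph{bumpers}. Strong glues join the \funnel/ to $(0,-4)$, and join $(0,0)$ to the wire. The whole top side can grow through either leg alone, and the wire can grow without the bumpers.

Finally, discard all tile types that occur in no producible assembly, and let $t_0$ be the number remaining. To reach $t\ge t_0$ types, add a hard-coded line of $t-t_0$ tiles growing west from the seed.

\subsection{The system $\calT$ is directed}

In every subiteration the set of firing inputs is legal. Indeed, if all members of some $F\in\calF$ fired, they would all have obtained the same box from the deterministic procedure $\textsc{Search}(n)$, and the ranks $z_{(F,i)}$ would increase strictly all the way around a cycle.

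The zig-zag modules grow in a unique order and do not collide, and each ray is stopped by a peg which was complete before the ray began. A tile of a \gate/ or wire has only one possible position in its subiteration, and the wires of a legal set are disjoint. The north and south glues of $h_c^a$ match only tiles which cannot attach before it. So cell $c$ of the \alley/ can receive $h_c^a$ only if the inputs in $H_c^a$ fire, and $v_c^b$ only if those in $H_{c-1}^b\cup H_{c+1}^b$ fire. A legal set permits at most one of these types. It also contains at most one $L_i$ and at most one $L'_j$, and so permits at most one \gauge/ tile. Hence any two producible assemblies agree, and $\calT$ is directed.

\section{Details of the Impossibility of Rescaling}\label{sec:P}

Let $\calS=(U,\sigma',\tau')$ be directed and satisfy (S1) and (S2) at scale $m$. The operator $\cl$ refers to $\calS$, and constants may depend on $\calS$, $m$ and $\tau$. The empty block represents no tile, since otherwise validity would make all blocks represent the same one.

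For a set $V$ of cells of $\calT$, let $N(V)$ be the union of the blocks of the cells in $V+\{-1,0,1\}^2$. By (S1) and (S2), every producible $\alpha$ of $\calT$ has a producible preimage, and that preimage lies inside $N(\dom\alpha)$. In particular, $\sigma'$ lies inside $N(\{(0,0)\})$.

In the coordinates of an \arena/, let $Z$ be the rectangle formed by the blocks of $[0,2d(k+1)]\times[-1,10]$. Let $Q_i$ be the rectangle formed by the blocks of $[2di-5,2di+5]\times[-1,1]$, and let $Q_i'$ be its subrectangle for $[2di-3,2di+3]\times[-1,1]$. The $Q_i$ lie far apart along the bottom of $Z$.

\subsection{The signals entering the \arena/ can be fixed}

Let $P_n$ be the set of cells of the \planter/ up to the end of iteration $n$, including the seed and the pegs. For a subiteration $x$ of iteration $n$, let $B_i$ be the set of cells that the rays, \tower/, \funnel/ and \gate/ of slot $i$ would occupy if $i$ fired. Put
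\[
\gamma_i=\cl\bigl(N(P_n\cup B_i)\bigr).
\]
The \emph{message} of input $i$ is the restriction of $\gamma_i$ to $Z$, in the coordinates of the \arena/. It lies inside $Q_i$, so there are at most $(|U|+1)^{33m^2}$ possible messages of $i$. Since $\gamma_i$ is connected and contains the seed, each tile of a message is joined to the bottom row of $Q_i$ by a path within the message.

The following two lemmas are proved in Section~\ref{sec:tech}.

\begin{lemma}\label{lem:advice}
There is a function $\adv(n,x)$, with finite range and computable in space polynomial in $n$, with the following property. If $\adv(n,x)=\adv(n,x')$ and $x,x'$ coincide on $J_i$, then input $i$ has the same message in subiterations $x$ and $x'$ of iteration $n$.
\end{lemma}

\begin{lemma}\label{lem:gate}
If input $i$ fires, its message contains a path in $Q'_i$ from the left side of $Q_i'$ to the right side.
\end{lemma}

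We use Ramsey's theorem \cite{Ramsey} in the following form. Given arities $a_1,\dots,a_k$, a number of colors and a size $\ell$, all large enough $s$ have this property: if the $a_i$-element subsets of $[s]$ are colored for each $i$, then some $\ell$-element subset of $[s]$ is monochromatic in each of the $k$ colorings.

\begin{lemma}\label{lem:fixed}
There are configurations $q_1,\dots,q_k$ such that, for every legal set $A$, there is a subiteration in which every $i\in A$ fires and has message $q_i$.
\end{lemma}

\begin{proof}
Choose $s$ by Ramsey's theorem for the arities $|J_1|,\dots,|J_k|$, with $(|U|+1)^{33m^2}$ colors and $\ell=r$. Let machine number $e$ compute $\adv$ in polynomial space, and take $n=2^e3^sn'$ with $n'$ large and coprime to $6$.

The function $\adv(n,\cdot)$ is constant on some $s$-box. To see this, order $J$ and color each $r$-element subset of $[K]$ by the value of $\adv$ on its increasing enumeration. As $K$ is large, some set of $rs$ elements is monochromatic, and we cut it into $r$ consecutive pieces of size $s$. Therefore $\textsc{Search}(n)$ returns a box on which $\adv$ is constant. Since $e$ and $s$ are fixed, it uses space $n^{O(1)}$ and hence time $2^{n^{O(1)}}$. For large $n$, every $M_i$ thus finishes within the limits of its \tower/.

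Identify the points of the returned box with their rank vectors $z\in[s]^J$. By Lemma~\ref{lem:advice}, the message of $i$ in these subiterations depends only on the restriction of $z$ to $J_i$. Fix a linear order on $\calF$. Order $J_i$ first by $F$, and then with $(F,i)$ before $(F,i^+)$. Each $|J_i|$-element subset of $[s]$ determines an increasing assignment to $J_i$, and we color the subset by the resulting message of $i$. By the choice of $s$, some $r$-element set $G\subseteq[s]$ is monochromatic in all $k$ colorings. Let $q_i$ be its color in the $i$th.

Cut $G$ into consecutive pieces $G_F$ of size $|F|$, in the order of $\calF$. Given a legal set $A$, choose $i_F\in F\setminus A$ for each $F$. Assign the elements of $G_F$ in increasing order to the coordinates $(F,i)$, going around $F$ from the successor of $i_F$ to $i_F$. This defines a vector $z$. For every $i\in A$, its restriction to $J_i$ is increasing and takes values in $G$. So $i$ fires and has message $q_i$.
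\end{proof}

\subsection{The \arena/ must be simulated locally}

For a nonempty legal set $A$, let $q_A=\bigcup_{i\in A}q_i$. An \emph{$A$-configuration} is a configuration obtained from $q_A$ by attaching tiles of $U$ at cells of $Z$, at temperature $\tau'$. No tiles outside $Z$ take part in this process. For each $A$ we fix a subiteration as in Lemma~\ref{lem:fixed} and use the coordinates of its \arena/.

\begin{lemma}\label{lem:local}
The following hold for every nonempty legal set $A$.
\begin{enumerate}
\item[(a)] Any two $A$-configurations agree. Hence there is a largest one, $\Phi(A)$.
\item[(b)] Every $A$-configuration is the restriction to $Z$ of a producible assembly of $\calS$ whose image has no tile of the \gate/ or wire of any input $i\notin A$. In particular, it has no tile in $Q_i$ for $i\notin A$.
\item[(c)] If $A$ is the union of nonempty sets $A_l$ and $\xi_l$ is an $A_l$-configuration for each $l$, then the $\xi_l$ agree and their union is an $A$-configuration.
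\item[(d)] Suppose that the wires of $A$, or the target tiles they allow to attach, put a tile $\theta$ at a cell $p$ in row $2$ or above. Then the block of $p$ in $\Phi(A)$ represents $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union $\gamma=\bigcup_{i\in A}\gamma_i$ is producible, and its restriction to $Z$ is $q_A$. So for every $A$-configuration $\xi$, the assembly $\gamma\cup\xi$ is producible. This gives (a).

For $i\notin A$, the blocks of the second row of \tower/ $i$ are empty in $\gamma\cup\xi$. The image is producible in $\calT$ and lacks that row, so it has no tile of \gate/ $i$ or wire $i$. No other tile of $\calT$ is close enough to allow a tile in $Q_i$ under (S2). This gives (b).

By (b), the attachments which build $\xi_l$ can still be made when all of $q_A$ is present. Thus each $\xi_l\cup q_A$ is an $A$-configuration, and (c) follows from (a).

For (d), let $\beta$ be the producible assembly of $\calT$ which consists of the \planter/ on $P_n$, the tiles on $B_i$ other than the bumpers for each $i\in A$, the wires of $A$, and the target tiles they allow to attach. Let $\beta'$ be a producible preimage. It agrees with $q_A$ because $\calS$ is directed. It does not touch the left, right or top side of $Z$. Since the bumpers were omitted, its tiles in block rows $-1,0,1$ all lie in the rectangles $Q'_i$ with $i\in A$.

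Let $V=(\dom\beta'\cap Z)\setminus\dom q_A$, and let $C$ be the set of cells of $V$ which no path in $V$ joins to the bottom row of $Z$. A path in $V$ from the bottom row to block row $2$ would cross some $Q_i'$, $i\in A$, from bottom to top. It would then meet the path of Lemma~\ref{lem:gate}, which is impossible. So every tile of $\beta'$ in block row $2$ or above lies in $C\cup\dom q_A$. Also, every tile of $\beta'$ adjacent to a cell of $C$ lies in $C\cup\dom q_A$. Starting from $q_A$, we may therefore replay the attachments of $\beta'$ at cells of $C$, in their original order. Hence $\Phi(A)$ contains all tiles of $\beta'$ in block row $2$ or above, and (d) follows from the validity of $R$.
\end{proof}

\subsection{Crossing cooperations share a single cell}

If $A\cup A'$ is legal, a \emph{gap} of $(A,A')$ is an empty cell of $Z$ at which some tile can attach to $\Phi(A)\cup\Phi(A')$. Four disjoint nonempty sets of inputs $A_1,\dots,A_4$ are \emph{interleaved} if, for every choice of $i_l\in A_l$, exactly one of $i_2,i_4$ lies between $i_1$ and $i_3$. This condition is symmetric in the pairs $(A_1,A_3)$ and $(A_2,A_4)$.

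\begin{lemma}\label{lem:cross}
Let $A_1,\dots,A_4$ be interleaved, and suppose that the union of any three of them is legal. Write $\phi_l=\Phi(A_l)$, $\Phi_{13}=\Phi(A_1\cup A_3)$ and $\Phi_{24}=\Phi(A_2\cup A_4)$. If $\Phi_{13}$ and $\Phi_{24}$ conflict, then:
\begin{enumerate}
\item[(a)] The pairs $(A_1,A_3)$ and $(A_2,A_4)$ each have exactly one gap, and it is the same cell $g$.
\item[(b)] Let $\nu$ be the restriction of $\phi_1\cup\dots\cup\phi_4$ to the neighbors of $g$. There is no legal $A$ for which an $A$-configuration contains $\nu$ and leaves $g$ empty.
\item[(c)] Each $\phi_l$ occupies exactly one neighbor of $g$, and these four neighbors are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(c), each $\phi_l$ is contained in one of $\Phi_{13},\Phi_{24}$ and agrees with the other. So these two conflict only at cells outside every $\phi_l$. It follows that $\Phi_{13}\ne\phi_1\cup\phi_3$ and $\Phi_{24}\neq\phi_2\cup\phi_4$, and hence that both pairs have gaps. Let $g$ be any gap of $(A_1,A_3)$, and let $\xi\sqsubseteq\Phi_{13}$ be $\phi_1\cup\phi_3$ with the tile at $g$ attached.

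\begin{claim}\label{clm:replay}
If an $(A_2\cup A_4)$-configuration $\eta$ does not conflict with $\xi$ at $g$, then it agrees with $\Phi_{13}$.
\end{claim}

To prove the claim, note first that $\eta$ agrees with $\phi_1$ and $\phi_3$, and so with $\xi$. No tile can attach in $Z$ to $\phi_1$ alone or to $\phi_3$ alone, so $g$ has a neighbor in each. Thus $\xi$ contains a path through $g$ from the bottom row of some $Q_{i_1}$ to the bottom row of some $Q_{i_3}$, where $i_1\in A_1$ and $i_3\in A_3$. By Lemma~\ref{lem:local}(b), $\xi$ avoids the rectangles $Q_i$ with $i\in A_2\cup A_4$. No component of $Z\setminus\dom\xi$ can meet a rectangle of $A_2$ and one of $A_4$: it would contain a path between their bottom rows, whose ends alternate with those of the path in $\xi$.

Let $C$ be a component, and suppose that it misses the rectangles of $A_4$; the other case is the same. Begin with $\xi\cup q_{A_2}$, which is an $(A_1\cup A_2\cup A_3)$-configuration, and replay in order the attachments of $\eta$ at cells of $C$. Each such cell is empty when its turn comes. Each neighbor used by the original attachment is either in $C$, where it belongs to $q_{A_2}$ or has been replayed already, or in $\dom\xi$, where the same tile is present. So the replay succeeds. The restriction of $\eta$ to $C$ is therefore contained in $\Phi(A_1\cup A_2\cup A_3)$, as is $\Phi_{13}$. Hence $\eta$ agrees with $\Phi_{13}$ on every component, as well as on $\dom\xi$. This proves the claim.

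Applying the claim to $\eta=\Phi_{24}$ shows that $\Phi_{13}$ and $\Phi_{24}$ conflict at $g$. By symmetry, they conflict at any gap $g'$ of $(A_2,A_4)$. Now let $\eta$ be $\phi_2\cup\phi_4$ with the tile at $g'$ attached. It conflicts with $\Phi_{13}$, so by the claim it has a tile at $g$. Since $g$ lies outside every $\phi_l$, we get $g=g'$. Both gaps were arbitrary, which proves (a).

If a configuration contains $\nu$ and leaves $g$ empty, then each of the two different tiles $\Phi_{13}(g)$ and $\Phi_{24}(g)$ can attach there. With Lemma~\ref{lem:local}(a), this proves (b).

The union of any three of the $\phi_l$ is a configuration for a legal set and leaves $g$ empty, so by (b) it does not contain $\nu$. Thus each $\phi_l$ occupies a neighbor of $g$ which the other three do not. There are only four neighbors, which proves (c).
\end{proof}

\subsection{The scale factor is $1$}

For $2\le c\le4$ and $a,b\in\{1,2,3\}$, consider the sets
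\begin{equation}\label{eq:four}
A_1=\{W_c^a\},\qquad A_2=H_{c-1}^b,\qquad A_3=\{E_c^a\},\qquad A_4=H_{c+1}^b .
\end{equation}
They are interleaved, and any three have a legal union. By Lemma~\ref{lem:local}(d), the block of cell $c$ of the \alley/ represents $h_c^a$ in $\Phi_{13}$ and $v_c^b$ in $\Phi_{24}$. These two blocks must conflict, since otherwise the validity of $R$ would make their union represent both tiles.\footnote{Validity is imposed in \cite{HPR,Cross} on all blocks, and this step uses it in that form. We do not know whether Theorem~\ref{thm:main} persists under a weaker definition which imposes it only on blocks occurring in producible assemblies.}

So Lemma~\ref{lem:cross} applies. Its cell $g$ does not depend on $b$, being the only gap of $(A_1,A_3)$, and does not depend on $a$, being the only gap of $(A_2,A_4)$. We call it $g_c$. Below we omit the braces around single inputs.

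\begin{lemma}\label{lem:single}
For $2\le c\le4$ and every $a$, the configuration $\Phi(H_c^a)$ consists of $\Phi(W_c^a)\cup\Phi(E_c^a)$ and one more tile, at $g_c$. Moreover, $g_c$ lies in the block of cell $c$ of the \alley/.
\end{lemma}

\begin{proof}
Let $p,p'$ be the two neighbors of $g_c$ not occupied by $\Phi(W_c^a)\cup\Phi(E_c^a)$. For each $b$, one of them is occupied by $\Phi(H_{c-1}^b)$ and the other by $\Phi(H_{c+1}^b)$. There are three values of $b$, so two values $b\ne b'$ give the same arrangement. Say that $\Phi(H_{c-1}^b)$ and $\Phi(H_{c-1}^{b'})$ both occupy $p$.

They have different tiles at $p$. Otherwise
\[
\Phi(W_c^a)\cup\Phi(H_{c-1}^{b'})\cup\Phi(E_c^a)\cup\Phi(H_{c+1}^b)
\]
would leave $g_c$ empty and contain the configuration $\nu$ belonging to (\ref{eq:four}). Its set of inputs is legal because $b\ne b'$, so this would contradict Lemma~\ref{lem:cross}(b).

By Lemma~\ref{lem:local}(c), $\Phi(H_c^a)$ agrees with both $\Phi(H_{c-1}^b)$ and $\Phi(H_{c-1}^{b'})$. It must therefore leave $p$ empty. The same argument with $c+1$ in place of $c-1$ shows that it leaves $p'$ empty.

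Now attach the tile at $g_c$ to $\Phi(W_c^a)\cup\Phi(E_c^a)$. A further attachment could not be at $p$ or $p'$, so it would not be adjacent to $g_c$. It would then be possible without the tile at $g_c$, giving a second gap. This proves the first statement. The conflict found above in the block of cell $c$ is at a tile of $\Phi(H_c^a)$ outside $\Phi(W_c^a)\cup\Phi(E_c^a)$. So it is at $g_c$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:scale}
The cells $g_2$ and $g_4$ are both adjacent to $g_3$, and $m=1$.
\end{lemma}

\begin{proof}
Take $c=2$ and $a=b=1$ in (\ref{eq:four}), and let $p$ be the neighbor of $g_2$ occupied by $\Phi(H_3^1)$. If $\Phi(W_3^1)$ occupied $p$, then
\[
\Phi(W_2^1)\cup\Phi(H_1^1)\cup\Phi(E_2^1)\cup\Phi(W_3^1)
\]
would contain $\nu$ and leave $g_2$ empty. Its five inputs form a legal set, so this contradicts Lemma~\ref{lem:cross}(b). Likewise $\Phi(E_3^1)$ does not occupy $p$. By Lemma~\ref{lem:single}, $p=g_3$. The same argument with $c=4$ shows that $g_3$ is a neighbor of $g_4$.

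The rows of $g_2$ and $g_4$ thus differ by at most $2$. Their blocks are separated by the whole block of cell $3$, so their rows differ by at least $m+1$. Hence $m=1$.
\end{proof}

\subsection{Tile types and temperature}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:scale} we have $m=1$, so $R$ is a partial map from $U$ to $T$. Every type in $T$ occurs in a producible assembly. By (S1), $R$ is onto, and $|U|\ge t$.

For an input $i$ whose target is the \gauge/, Lemma~\ref{lem:local}(d) shows that $\Phi(i)$ has a tile at the last cell of wire $i$. The same tile is there in $\Phi(A)$ whenever $i\in A$. Let $\str(i)$ be the strength of the glue it presents to the \gauge/.

Let $A$ be one of the sets $\{L_i,L'_{\tau-i}\}$ or $\{L_i,L'_{\tau-1-i},D\}$. By Lemma~\ref{lem:local}(d), $\Phi(A)$ has a tile $\theta$ at the \gauge/, and $R(\theta)$ is defined. Consider an $A$-configuration just before $\theta$ attaches. By Lemma~\ref{lem:local}(b) and (S2), the north neighbor of the \gauge/ is empty, and so is the south neighbor if $D\notin A$. So $\theta$ attaches using only the last tiles of the wires of $A$.

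The last tiles of a proper subset $A'$ do not suffice. If they did, then $\Phi(A')\sqsubseteq\Phi(A)$ would contain $\theta$ at the \gauge/. By Lemma~\ref{lem:local}(b) and (S1), $\calT$ could then fill the \gauge/ using only the wires of $A'$, which is false. Hence $\theta$ binds to all of these tiles, the sum of $\str$ over $A$ is at least $\tau'$, and the sum over any proper subset is less than $\tau'$.

The two-element sets give $\str(L_1)\ge1$ and $\str(L_{\tau-1})<\tau'$. For $1\le i\le\tau-2$, a three-element set and a two-element set give
\[
\str(L_i)+\str(L'_{\tau-1-i})\ <\ \tau'\ \le\ \str(L_{i+1})+\str(L'_{\tau-1-i}).
\]
Therefore $1\le\str(L_1)<\dots<\str(L_{\tau-1})<\tau'$, and $\tau'\ge\tau$.
\end{proof}

\section{Directed Systems Which Can be Rescaled}\label{sec:positive}

We now prove Theorem~\ref{thm:positive}. Let $\calT=(T,\sigma,\tau)$ be any directed TAS, with terminal assembly $\Omega$. In both constructions, $R$ reads a single designated cell of a block, its \emph{hub}, and so is valid. We build a directed $\calS$ satisfying (S2), whose seed has image $\sigma$, and check two things:
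\begin{enumerate}
\item every attachment at a hub has as its image an attachment in $\calT$; and
\item from any producible assembly of $\calS$, every attachment to its image can be carried out by finitely many attachments which fill no other hub.
\end{enumerate}
These give (S1), (S3) and (S4), and they give (S5) with $\Pi$ the set of all producible preimages.

\subsection{Temperature $1$}

We may assume $m\ge2$. Call a glue on a side of a tile type \emph{live} if it has positive strength and occurs on the opposite side of some tile type. Suppose that two adjacent tiles of $\Omega$, not both in the seed, have live glues on their common side. Then these glues match. Indeed, in any order of growth the earlier tile allows a matching tile to attach in the other cell, and by directedness that is the tile of $\Omega$.

The hub of $p$ is $mp$. For each $\theta\in T$ take a hub type $\hat\theta$, which represents $\theta$. For each live glue and axis take a \emph{chain} of $m-1$ new tile types, with $m$ new glues of strength $1$. The chain joins any hub type having that glue on its east (or north) side to any hub type having it on the opposite side. All other sides have strength $0$. The seed consists of the hubs of $\sigma$ and, between each two adjacent seed tiles with a live glue on their common side, the chain of one such glue.

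By induction on attachments, the hubs form a producible assembly of $\calT$, and every chain tile is joined along its chain to a hub with the corresponding glue. This holds because a hub can attach only at the end of a complete chain from a neighboring hub. It gives (1) and (S2). By the first paragraph, only one chain can ever grow between two given hubs, so $\calS$ is directed. For (2), complete the chain of a glue used by the attachment, and then attach the hub. \qed

\subsection{Finite terminal assemblies}

We give each occupied cell of the simulator its own tile type and each bond its own glue. Every tile then has one possible position and every position one possible tile, so $\calS$ is directed. For $p\in\dom\Omega$, the hub is $mp+(1,1)$, and its type represents $\Omega(p)$. As $m\ge3$, the \emph{ring} of eight cells around the hub lies inside its block.

Each bond of $\Omega$ gets a \emph{cable}. The cable contains the cells strictly between the two hubs, and the two of these next to the hubs are its \emph{tips}. At each end it also contains the ring cells which follow its tip clockwise, up to but excluding the next tip. Thus the cables at a hub partition its ring. The cells of a cable are bound together along a spanning tree with strength $\tau$.

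For a tip at $p$, let $b$ be the strength of the bond in $\Omega$, capped at $\tau$; if $p\in\dom\sigma$, let $b=\tau$ instead. Bind the tip to the hub with strength $b$. If the ring cell preceding the tip belongs to another cable, bind the tip to that cell with strength $\tau-b$. There are no other bonds. The seed consists of the hubs of $\sigma$ and all their cables, and it is connected by bonds of strength $\tau$.

A cell of a cable has at most one bond to another cable, and its strength is less than $\tau$. So a cable stays empty until one of its two hubs is present. This gives (S2). It also gives (1), since a hub can receive strength only from the cables of hubs already present.

Conversely, any hub outside the seed attached to at least one of its cables, and that cable can be completed. The next tip clockwise can then attach with strength $b+(\tau-b)$, its cable can be completed, and so on around the ring. Thus all cables of the hubs present can be completed without filling another hub. This gives (2). \qed

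\section{Technical Lemmas}\label{sec:tech}

We return to the setting of Section~\ref{sec:P} and prove the two lemmas used there. The first plays the role of the No Cheating Lemma of \cite{HPR}. We need only a polynomial space bound, which allows a short proof.

\subsection{Information passing through the pegs}

\begin{proof}[Proof of Lemma~\ref{lem:advice}]
Fix $n$, $x$ and $i$, and use the coordinates of the \planter/. Split $N(P_n\cup B_i)$ into two parts. The upper part $X^+$ consists of those cells of $N(B_i\cup\{\text{pegs of this slot}\})$ which lie in block row $4$ or above. The lower part $X^-$ is the rest, and contains $\sigma'$. The \emph{window} is the set of cells of either part which are adjacent to the other part.

The parts meet only between block rows $3$ and $4$, at the pegs of this slot. There are at most $r+2$ of these pegs, and each contributes four block columns. So the window has at most $8(r+2)m$ cells. Number them by column and then by row.

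A \emph{transcript} is a sequence of pairs, each consisting of a number in $[8(r+2)m]$ and a type in $U$, with no number repeated. The set of transcripts is finite and independent of $n$ and $x$. Call a transcript \emph{feasible} if it lists, in order, the placements on the window in some sequence of placements of the following kind. The sequence starts from $\sigma'$ and places tiles at empty cells of $X^-$ and of the window. Placements in $X^-$ must be attachments, while placements on the upper half of the window are unconstrained. Let $\adv(n,x)$ be the list, for $i=1,\dots,k$, of the sets of feasible transcripts. Its range is finite.

\medskip\noindent\emph{Equal values give equal messages.}
Suppose that $x$ and $x'$ coincide on $J_i$. Then the translation taking one \arena/ to the other also takes one set $X^+$ to the other, and one numbered window to the other. Take a sequence of attachments producing $\gamma_i$ for $x$. Its transcript is feasible for $x$, as we see by deleting the placements in $X^+$ outside the window. If $\adv(n,x)=\adv(n,x')$, some second sequence shows that it is feasible for $x'$.

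Translate the placements of the first sequence on $X^+$ and the window. They induce the same ordered list on the window as the second sequence, so the two can be merged into a single sequence preserving both orders. In the merged sequence, a placement in $X^+$ has the neighbors it had in the first sequence, and a placement in $X^-$ has the neighbors it had in the second. All placements are therefore attachments. Thus the message for $x'$ contains the message for $x$, and by symmetry they are equal.

\medskip\noindent\emph{The space bound.}
The set $X^-$ and the window lie in a rectangle with $2^{O(n)}$ columns and $O(n)$ rows. Membership in them can be decided in space $O(n)$, by running the counters of the \planter/.

A transcript is feasible exactly when their cells can be labeled, each as empty or with a tile type and a time stamp of $O(n)$ bits, so that:
\begin{enumerate}
\item the tiles with stamp $0$ are exactly those of $\sigma'$;
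\item every other tile in $X^-$ is bound with total strength at least $\tau'$ to neighbors with smaller stamps; and
\item the tiles on the window are exactly those of the transcript, with strictly increasing stamps in the order of the transcript.
\end{enumerate}
Indeed, a sequence of placements gives such stamps, and sorting by stamps gives a sequence of placements.

A nondeterministic machine can guess and check a labeling from left to right, keeping three columns and the stamps on the window. This takes space $O(n^2)$. By Savitch's theorem \cite{Savitch}, nondeterministic space $O(n^2)$ is contained in deterministic space $O(n^4)$. Testing each of the finitely many transcripts for each $i$ computes $\adv(n,x)$ within that bound.
\end{proof}

\subsection{A barrier in each \gate/}

\begin{proof}[Proof of Lemma~\ref{lem:gate}]
Use block coordinates relative to port $i$. Let $\lambda$ be the producible assembly of $\calT$ which occupies all of $P_n\cup B_i$ except the right leg of the \gate/. Let $\lambda'$ be a producible preimage. It lies inside $N(\dom\lambda)$, so $\lambda'\sqsubseteq\gamma_i$.

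There is a tile of $\lambda'$ in the block of $(4,0)$, and a path in $\lambda'$ from that tile to the seed. The path stays in $Q_i$ until it first steps into block row $-2$. In that row, $N(\dom\lambda)$ occupies only block columns $-3,-2,-1$. So the message contains a path from the bottom row of $Q_i'$, in one of those block columns, to the block of $(4,0)$. Let $\pi_1$ be this path up to its first visit to the right side of $Q'_i$.

Omitting the left leg instead gives a path $\pi_2$ in the message. It starts on the bottom row in one of the block columns $1,2,3$, and ends at its first visit to the left side of $Q_i'$.

If $\pi_1$ visits the left side of $Q_i'$, then its part from the last such visit onward is the required path. The same applies if $\pi_2$ visits the right side. Otherwise both paths lie in $Q'_i$, and their ends alternate around its boundary. They therefore share a cell, and their union contains a path from the left side to the right side.
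\end{proof}

\begin{thebibliography}{99}

\bibitem{Sync} F.~Becker, P.~Drake, B.~Durbin, N.~Ollinger, B.~Orlina, and M.~J. Patitz. The rhythm of the tiles: narrow and low temperature computation and simulation in synchronous tile self-assembly. arXiv:2610.17112, 2026.

\bibitem{Tough} F.~Becker and P.-\'E. Meunier. It's a tough nanoworld: in tile assembly, cooperation is not (strictly) more powerful than competition. arXiv:1502.05558, 2015.

\bibitem{CDS} H.-L. Chen, D.~Doty, and S.~Seki. Program size and temperature in self-assembly. arXiv:1011.3493, 2010.

\bibitem{CFS} M.~Cook, Y.~Fu, and R.~T. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. In \emph{SODA}, 2011.

\bibitem{2HAM} E.~D. Demaine, M.~J. Patitz, T.~A. Rogers, R.~T. Schweller, S.~M. Summers, and D.~Woods. The two-handed tile assembly model is not intrinsically universal. In \emph{ICALP}, 2013.

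\bibitem{IUSA} D.~Doty, J.~H. Lutz, M.~J. Patitz, R.~T. Schweller, S.~M. Summers, and D.~Woods. The tile assembly model is intrinsically universal. In \emph{FOCS}, 2012.

\bibitem{DDD} D.~Hader, A.~Koch, M.~J. Patitz, and M.~Sharp. The impacts of dimensionality, diffusion, and directedness on intrinsic universality in the abstract Tile Assembly Model. In \emph{SODA}, 2020.

\bibitem{Cross} D.~Hader and M.~J. Patitz. The impacts of dimensionality, diffusion, and directedness on intrinsic cross-model simulation in tile-based self-assembly. arXiv:2305.01877, 2023.

\bibitem{HPR} J.~Hendricks, M.~J. Patitz, and T.~A. Rogers. Universal simulation of directed systems in the abstract Tile Assembly Model requires undirectedness. In \emph{FOCS}, 2016. arXiv:1608.03036.

\bibitem{CCSA} J.~I. Lathrop, J.~H. Lutz, M.~J. Patitz, and S.~M. Summers. Computability and complexity in self-assembly. \emph{Theory of Computing Systems}, 48, 2011.

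\bibitem{Coop} P.-\'E. Meunier, M.~J. Patitz, S.~M. Summers, G.~Theyssier, A.~Winslow, and D.~Woods. Intrinsic universality in tile self-assembly requires cooperation. In \emph{SODA}, 2014.

\bibitem{Ramsey} F.~P. Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30, 1930.

\bibitem{RotWin00} P.~W.~K. Rothemund and E.~Winfree. The program-size complexity of self-assembled squares. In \emph{STOC}, 2000.

\bibitem{Savitch} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences}, 4, 1970.

\bibitem{SolWin07} D.~Soloveichik and E.~Winfree. Complexity of self-assembled shapes. \emph{SIAM Journal on Computing}, 36, 2007.

\bibitem{Winf98} E.~Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\end{thebibliography}

\end{document}
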